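# A short proof of Pallier's characterization of the Lie groups sublinearly equivalent to hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pallier characterized the Lie groups that are sublinearly bilipschitz equivalent to a real hyperbolic space or to the complex hyperbolic plane. His proof rests on the theory of sublinearly quasisymmetric maps and their conformal dimension. We replace that theory by one volume estimate, which settles both cases. We also give a direct proof of his theorem on logarithmic coarse equivalences, and extend it to errors $r^\theta$ with $\theta<1$.

## 1. Introduction

Metric spaces are pointed, and $|x|$ is the distance to the base point. A map $\phi:X\to Y$ is an *$O(u)$-bilipschitz equivalence* if there are constants $\kappa,c$ such that, with $r=\max(|x|,|x'|)$,
$$\kappa^{-1}d(x,x')-cu(r)\le d(\phi x,\phi x')\le \kappa\, d(x,x')+cu(r),\qquad d(y,\phi X)\le cu(|y|).$$
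It is a *sublinear bilipschitz equivalence* (SBE) if this holds for some nondecreasing $u(r)=o(r)$. In "$O(\log)$" we take $u(r)=\log(e+r)$.

We use the following terms from [P3].

- A *Riemannian model* of $G$ is a complete connected Riemannian manifold with a continuous, proper, cocompact, isometric $G$-action.
- Two groups are *commable* if they are joined by a chain of continuous proper homomorphisms with cocompact image, in either direction. They are then quasi-isometric.
- A *completely solvable* group is a closed group of real upper triangular matrices.
- A Lie algebra $\mathfrak g$ *degenerates* to $\mathfrak b$ if the bracket of $\mathfrak b$ lies in the Zariski closure of the $\mathrm{GL}$-orbit of the bracket of $\mathfrak g$.

**Theorem 1** ([P3, Theorem C]). *Let $G$ be a noncompact Lie group with finitely many components, and let $n\ge2$. The following are equivalent.*

- (a) *$G$ is SBE to $\mathbb H^n_{\mathbb R}$.*
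- (b) *$G$ is $O(\log)$-bilipschitz equivalent to $\mathbb H^n_{\mathbb R}$.*
- (c) *For every $\varepsilon>0$, $G$ has an $n$-dimensional Riemannian model with $-1\le\sec\le-1+\varepsilon$.*

*If $G$ is completely solvable, they are also equivalent to each of the following.*

- (d) *$\mathfrak g$ degenerates to the Iwasawa subalgebra $\mathbb R^{n-1}\rtimes_{\mathrm{Id}}\mathbb R$ of $\mathfrak o(n,1)$.*
- (e) *$\mathfrak g\cong\mathbb R^{n-1}\rtimes_\alpha\mathbb R$ with $\alpha$ unipotent.*

Noncompactness is tacit in [P3]. It only excludes closed manifolds from (c), since the other conditions fail for compact $G$. The first condition in [P3], with an "admissible" $u$, lies between (b) and (a).

Let $\mathrm{Heis}$ be the Heisenberg group, with $[X,Y]=Z$. Put
$$S_{\mathbb C}=\mathrm{Heis}\rtimes_{\operatorname{diag}(1,1,2)}\mathbb R,\qquad S_J=\mathrm{Heis}\rtimes_J\mathbb R,\qquad J=\begin{pmatrix}1&1&0\\0&1&0\\0&0&2\end{pmatrix}.$$
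The group $S_{\mathbb C}$ is the Iwasawa subgroup of $\mathrm{SU}(2,1)$.

**Theorem 2** ([P3, Theorem E]). *For a Lie group $G$ with finitely many components, the following are equivalent.*

- (a) *$G$ is SBE to $\mathbb H^2_{\mathbb C}$.*
- (b) *$G$ is $O(\log)$-bilipschitz equivalent to $\mathbb H^2_{\mathbb C}$.*
- (c) *$G$ is commable to $\mathrm{SU}(2,1)$ or to $S_J$.*

*If $G$ is completely solvable, they are also equivalent to:*

- (d) *$\mathfrak g$ degenerates to $\mathfrak s_{\mathbb C}$.*

An *$O(u)$-entourage* is a set of pairs $(x,x')$ on which $d(x,x')/u(|x|)$ is bounded. A map is *coarse* if it sends entourages to entourages and preimages of bounded sets are bounded. A coarse map $\phi$ is an *$O(u)$-coarse equivalence* if there is a coarse map $\psi$ such that the graphs of $\psi\phi$ and $\phi\psi$ are entourages.

**Theorem 3** (for $u=\log$, [P3, Theorem A]). *Let $u\ge1$ be nondecreasing. Suppose that $u(s)/u(r)\le C(s/r)^\theta$ for $1\le r\le s$, where $\theta<1$. A map between geodesic spaces is an $O(u)$-coarse equivalence if and only if it is an $O(u)$-bilipschitz equivalence.*

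### Previous proofs, and what is new

The only earlier proofs I know are those of [P3]. The hard step in Theorems 1 and 2 is to recover the eigenvalues of a derivation from an SBE. In [P3] this step rests on two earlier papers. The first [P1] shows that boundary maps of SBEs are sublinearly quasi-Möbius. The second [P2] constructs and computes a sublinear conformal dimension, and obtains invariant foliations from spaces of functions of bounded variation.

Apart from the wider range of $u$ in Theorem 3, what is new here is the proofs. No result of [P1, P2, P3] is used.

| Ingredient in [P3] | Replacement |
|---|---|
| Sublinear quasisymmetry, conformal dimension, invariant foliations, a case of the pointed sphere conjecture | One volume estimate (Proposition 5) |
| Cornulier's reduction theorem [C1] | Lowering a path (Lemma 7) |
| Semicontinuity and computation of Lie algebra cohomology | Polynomial identities (Lemma 8) |
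| Curvature computation with Jordan blocks and compact symmetries | One formula for a norm |
| Pansu's bound on conformal dimension by pinching | Jacobi field comparison |
| Auxiliary metrics generating the coarse structure | Subdividing geodesics |

The idea behind Proposition 5 is the length–volume method, which Pansu [Pa] used for these groups and Pallier [P2] adapted to SBEs. Similar averaging occurs in $L^p$-cohomology [CT]. Our point is that it can be run on a single horosphere inside the group, where the definition of an SBE applies directly. No control of the shapes of boundary sets is then needed.

## 2. Background

We use the formal properties of SBEs [C2, §2]. They can be composed, and they satisfy $1+|\phi x|\asymp1+|x|$. Each has an inverse SBE $\psi$, with $d(\psi\phi x,x)=o(|x|)$ and $d(\phi\psi y,y)=o(|y|)$. For $u$ as in Theorem 3, the same holds for $O(u)$-bilipschitz equivalences, with errors $O(u)$.

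Let $N\neq1$ be a simply connected nilpotent Lie group. Let $\alpha$ be a derivation of $\mathfrak n$ whose eigenvalues have positive real parts. The *Heintze group* $S=N\rtimes_\alpha\mathbb R$ has Lie algebra $\mathfrak n\oplus\mathbb RA$, with $\operatorname{ad}A=\alpha$ on $\mathfrak n$. It has trivial centre and no nontrivial compact subgroup. We call it *real* if the eigenvalues of $\alpha$ are real. Multiplying $\alpha$ by a positive number does not change the group.

If $\alpha$ has a single eigenvalue $\lambda$, then $N$ is abelian, because brackets lie in the generalized eigenspace for $2\lambda$.

Write $(x,t)=x\exp(-tA)$, and call $t$ the *height*. A Euclidean norm on $\mathfrak n$ gives the left-invariant metric
$$dt^2+\|e^{t\alpha}(x^{-1}dx)\|^2,\qquad\text{with volume element } e^{t\operatorname{tr}\alpha}\,dx\,dt. \tag{1}$$
The height is 1-Lipschitz, and vertical lines are geodesics.

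Besides textbook material, we quote four results. The first three are also inputs of [P3].

**(F1)** Heintze groups have negatively curved left-invariant metrics [H], so they are Gromov hyperbolic. In the horospherical coordinates above, $\partial S$ is the sphere $N\cup\{\infty\}$. A sequence $(x_k,t_k)$ converges to $x\in N$ exactly when $x_k\to x$ and $t_k\to+\infty$. A rank-one symmetric space of noncompact type is isometric to its Iwasawa group, which is a real Heintze group. Its isometry group is transitive on its boundary.

**(F2)** Gromov hyperbolicity of compactly generated locally compact groups is invariant under SBE [C2, Proposition 1.6]. This follows from Gromov's characterization of hyperbolicity by asymptotic cones.

**(F3)** Let $G$ be a Lie group with finitely many components that is hyperbolic with infinite boundary. Then one of the following holds [CT, Corollary 3, with Lemmas 2.10 and 2.14].

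- (i) $G=N\rtimes(K\times\mathbb R)$, where $K$ is compact and $N\rtimes\mathbb R$ is a Heintze group.
- (ii) $G$ acts properly and isometrically on a rank-one symmetric space of noncompact type, and its image contains the identity component of the isometry group.

**(F4)** In a Hadamard manifold with $-1\le\sec\le-a^2<0$, a normal Jacobi field $j$ that is bounded along a geodesic ray satisfies $e^{-t}\|j(0)\|\le\|j(t)\|\le e^{-at}\|j(0)\|$ for $t\ge0$. This is a form of Rauch's comparison theorem [HI, §2].

## 3. The eigenvalues

We need only the continuity of the boundary map. This is due to Cornulier [C2], and we recall his argument. Write $(x|x')=\frac12(|x|+|x'|-d(x,x'))$.

**Lemma 4.** *An SBE $\phi:X\to Y$ between proper geodesic hyperbolic spaces induces a homeomorphism $f:\partial X\to\partial Y$ such that $x_k\to\xi\in\partial X$ implies $\phi x_k\to f(\xi)$.*

*Proof.* For small $\epsilon>0$, every finite chain in $Y$ satisfies
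$$e^{-\epsilon(y_0|y_m)}\le4\sum_{i=1}^m e^{-\epsilon(y_{i-1}|y_i)}.$$
This is the standard inequality used to construct visual metrics [V, §5].

Cut a geodesic $[x,x']$ at points $x_i$ into unit steps, the last possibly shorter. Then $|x_i|\ge(x|x')$, and at most $2r+2$ of the points have $|x_i|\le r$. For suitable constants $c,C>0$,
$$(\phi x_{i-1}|\phi x_i)\ge|\phi x_i|-d(\phi x_{i-1},\phi x_i)\ge c|x_i|-C.$$
Hence $e^{-\epsilon(\phi x|\phi x')}\le C'\sum_{r\ge(x|x')}(r+1)e^{-\epsilon cr}$, where $r$ runs over integers. So $(\phi x|\phi x')\to\infty$ uniformly as $(x|x')\to\infty$. This gives a continuous $f$ with the stated property.

An inverse SBE $\psi$ induces the inverse of $f$, because $(x|\psi\phi x)\ge|x|-o(|x|)$, and likewise for $\phi\psi$. ∎

**Proposition 5.** *Let $S=N\rtimes_\alpha\mathbb R$ and $S'=N'\rtimes_{\alpha'}\mathbb R$ be real Heintze groups with $\operatorname{tr}\alpha=\operatorname{tr}\alpha'=1$. Let $\phi:S\to S'$ be an SBE whose boundary map $f$ sends $\infty$ to $\infty$. Let $V\in\mathfrak n$ be a nonzero vector and $\chi:N'\to\mathbb R$ a nonzero continuous homomorphism such that*
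$$\alpha V=\lambda V,\qquad d\chi\circ\alpha'=\mu\,d\chi .$$
*If $\mu>\lambda$, then $\chi f(x\exp V)=\chi f(x)$ for all $x\in N$.*

*Proof.* Note that $\mu\le\operatorname{tr}\alpha'=1$. We may assume that $\phi$ is Borel, by making it constant on each piece of a countable Borel partition into sets of diameter at most 1. This does not change $f$. Write
$$\phi(x,t)=(f_t(x),\tau_t(x)).$$

Fix a compact set $B\subset N$, and put $D=B\exp([0,1]V)$. By Lemma 4 and (F1), $f_t\to f$ and $\tau_t\to+\infty$ uniformly on $D$ as $t\to+\infty$. So there is a compact $D'\subset N'$ with $\phi(D\times\{t\})\subset D'\times[0,\infty)$ for all large $t$. On $D\times\{t\}$ the additive error of $\phi$ is $o(t)$. Every $o(t)$ below is uniform in the other variables.

*Step 1: few points are sent to a low height.* Let $r\ge0$. The 1-neighbourhood of $D'\times[0,r]$ lies in $D''\times[-1,r+1]$ for a fixed compact $D''$. By (1) it has volume $O(e^r)$. Taking a maximal 1-separated subset, we cover $D'\times[0,r]$ by $O(e^r)$ unit balls.

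Let $E$ be the set of $x\in D$ for which $\phi(x,t)$ lies in a given unit ball. Then $E\times\{t\}$ has diameter $o(t)$ in $S$. Volumes of balls in $S$ grow at most exponentially, so
$$e^t\operatorname{vol}_N(E)\le\operatorname{vol}_S(E\times[t,t+1])\le e^{o(t)}.$$
Therefore $\operatorname{vol}_N\{x\in D:\tau_t(x)\le r\}\le e^{r-t+o(t)}$.

Cover $D$ by the set where $\tau_t\ge t$ and the sets where $r-1\le\tau_t\le r$, for $r=1,\dots,\lceil t\rceil$. Since $\mu\le1$, we get
$$\int_De^{-\mu\tau_t(x)}dx\le \operatorname{vol}_N(D)\,e^{-\mu t}+\sum_{r=1}^{\lceil t\rceil}e^{-\mu(r-1)}e^{r-t+o(t)}\le e^{-\mu t+o(t)}. \tag{2}$$

*Step 2: sum along $V$.* Take $t$ such that $m=e^{\lambda t}$ is an integer. For $x\in B$, put $x_j=x\exp(jV/m)$ for $0\le j\le m$. By (1), consecutive points $(x_j,t)$ are at distance at most $\|V\|$. Their images are therefore joined by a geodesic of length $o(t)$, which stays above height $\tau_t(x_j)-o(t)$.

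By (1) again, the function $(y,s)\mapsto\chi(y)$ on $S'$ has gradient of norm $O(e^{-\mu s})$. Hence
$$|\chi f_t(x\exp V)-\chi f_t(x)|\le e^{o(t)}\sum_{j=0}^{m-1}e^{-\mu\tau_t(x_j)}.$$
Integrate over $B$. Haar measure on $N$ is right-invariant, so (2) gives
$$\int_B|\chi f_t(x\exp V)-\chi f_t(x)|\,dx\le m\,e^{-\mu t+o(t)}=e^{(\lambda-\mu)t+o(t)}\longrightarrow0 .$$
The integrand converges uniformly to the continuous function $|\chi f(x\exp V)-\chi f(x)|$. Since $B$ is arbitrary, this function vanishes. ∎

**Corollary 6.** *Let $S=N\rtimes_\alpha\mathbb R$ be a real Heintze group.*

1. *If $S$ is SBE to $\mathbb H^n_{\mathbb R}$, then $N=\mathbb R^{n-1}$ and $\alpha$ has a single eigenvalue.*
2. *If $S$ is SBE to $\mathbb H^2_{\mathbb C}$, then $S\cong S_{\mathbb C}$ or $S\cong S_J$.*

*Proof.* Normalize all derivations to have trace 1. After composing with an isometry of the symmetric space, we may assume that $f(\infty)=\infty$. Since $f$ is a homeomorphism, $\dim N$ is $n-1$ in the first case and 3 in the second.

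(1) Use an SBE $S\to\mathbb H^n_{\mathbb R}$. Every coordinate $\chi$ of $\mathbb R^{n-1}$ has $\mu=1/(n-1)$. If $\alpha$ had an eigenvector $V$ with a smaller eigenvalue, Proposition 5 would give $f(\exp V)=f(1)$, contradicting injectivity. So the $n-1$ eigenvalues of $\alpha$ are all at least $1/(n-1)$. Their sum is 1, so they are equal, and $N$ is abelian.

(2) Use an SBE $\mathbb H^2_{\mathbb C}\to S$. The vectors $X$ and $Y$ have $\lambda=1/4$, and their one-parameter groups generate $\mathrm{Heis}$. Each eigenvalue $\mu$ of $\alpha$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$ belongs to a nonzero homomorphism $\chi:N\to\mathbb R$. If $\mu>1/4$, Proposition 5 makes $\chi f$ constant, contradicting surjectivity. So every such $\mu$ is at most $1/4$.

If $N$ were abelian, this would give $\operatorname{tr}\alpha\le3/4$. Thus $N=\mathrm{Heis}$, and the eigenvalues are $\mu_1,\mu_2,\mu_1+\mu_2$ with $\mu_1,\mu_2\le1/4$. Their sum is 1, so $\mu_1=\mu_2=1/4$.

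Rescale the eigenvalues to $1,1,2$. A Jordan basis $X,Y$ of the generalized eigenspace for 1, together with $Z=[X,Y]$, identifies $S$ with $S_{\mathbb C}$ or $S_J$. ∎

## 4. Two elementary lemmas

The first lemma is a special case of a theorem of Cornulier [C1].

**Lemma 7.** *Let $\alpha,\alpha'$ be commuting derivations of $\mathfrak n$ with positive eigenvalues, such that $\alpha'-\alpha$ is nilpotent. Then the identity of $N\times\mathbb R$ is an $O(\log)$-bilipschitz equivalence between the distances $d,d'$ given by (1).*

*Proof.* Let $p,q$ be within $d$-distance $r$ of $(1,0)$. Along a $d$-geodesic from $p$ to $q$ we have $|t|\le2r$. For such $t$ and for $b\ge0$,
$$\|e^{(t-b)\alpha'}e^{-t\alpha}\|=\|e^{-b\alpha'}e^{t(\alpha'-\alpha)}\|\le Ce^{-cb}(1+r)^{\dim N},$$
with constants $c,C>0$. This is at most 1 for $b=C'\log(e+r)$, with $C'$ large.

Lower the geodesic by $(x,t)\mapsto(x,t-b)$. By (1), the new path has $d'$-length at most $d(p,q)$. Adding two vertical segments gives
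$$d'(p,q)\le d(p,q)+2C'\log(e+r).$$
In particular, $p$ and $q$ are within $d'$-distance $O(1+r)$ of $(1,0)$. Exchanging $d$ and $d'$ now gives $|d(p,q)-d'(p,q)|=O(\log(e+r))$. ∎

The second lemma uses trace invariants, a standard tool for degenerations (see [BS]).

**Lemma 8.** *Suppose that a completely solvable Lie algebra $\mathfrak g$ degenerates to the Lie algebra $\mathfrak b=\mathfrak n'\rtimes_{\alpha'}\mathbb R$ of a real Heintze group. Then $\mathfrak g=\mathfrak n\rtimes_\alpha\mathbb R$, where $\mathfrak n$ is nilpotent and $\alpha$ has the same characteristic polynomial as $\alpha'$. If $\mathfrak n'$ is nonabelian, so is $\mathfrak n$.*

*Proof.* Normalize $\operatorname{tr}\alpha'=1$. Each of the conditions
$$\operatorname{codim}[\mathfrak g,\mathfrak g]\ge2,\qquad \operatorname{tr}\circ\operatorname{ad}=0,\qquad [\mathfrak g,\mathfrak g]\text{ is abelian}$$
is Zariski closed and $\mathrm{GL}$-invariant, so it passes from $\mathfrak g$ to $\mathfrak b$. The first two fail for $\mathfrak b$. So the nilpotent ideal $\mathfrak n=[\mathfrak g,\mathfrak g]$ has codimension 1, and some $A\notin\mathfrak n$ has $\operatorname{tr}\operatorname{ad}A=1$. The third condition gives the last assertion of the lemma.

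Put $\alpha=\operatorname{ad}A|_{\mathfrak n}$. In a basis that makes $\operatorname{ad}\mathfrak g$ triangular, the diagonal entries are linear forms vanishing on $\mathfrak n$. Hence
$$\operatorname{tr}\big((\operatorname{ad}W)^k\big)=\operatorname{tr}(\alpha^k)\,(\operatorname{tr}\operatorname{ad}W)^k\qquad(W\in\mathfrak g,\ k\ge1).$$
With the numbers $\operatorname{tr}(\alpha^k)$ held fixed, these are invariant polynomial conditions on the bracket. So they hold in $\mathfrak b$, where they give $\operatorname{tr}(\alpha'^k)=\operatorname{tr}(\alpha^k)$ for all $k$. ∎

## 5. Proofs of Theorems 1 and 2

### Reduction to a real Heintze group

This reduction is standard. Let $G$ be as in (F3). Then $G$ has a closed cocompact Heintze subgroup $H=N\rtimes_\beta\mathbb R$. In case (ii), we obtain $H$ by lifting the simply connected Iwasawa group along a Levi factor of $\mathfrak g$.

Use the real Jordan decomposition to write $\beta=\alpha+\iota$, where $\alpha$ has real spectrum and $\iota$ is semisimple with imaginary spectrum. Both are derivations, and both commute with everything that commutes with $\beta$. The eigenvalues of $\alpha$ are the real parts of those of $\beta$. We fix these choices and call $S=N\rtimes_\alpha\mathbb R$ the *shadow* of $G$.

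In case (ii), $S=H$. In case (i), the image of $K$ and $e^{\mathbb R\iota}$ generate a subgroup of $\operatorname{Aut}(N)$ with compact closure $L$, and $L$ commutes with $\alpha$. The map
$$G\to S\rtimes L,\qquad (x,k,t)\mapsto\big((x,t),\,ke^{-t\iota}\big)$$
is a proper homomorphism with cocompact image. We record three facts.

- **(S1)** $G$ is commable to $S$.
- **(S2)** In case (i), every $L$-invariant Euclidean norm on $\mathfrak n$ makes $S$, with the metric (1), a Riemannian model of $G$.
- **(S3)** If $G$ is completely solvable, then $\mathfrak g\cong\mathfrak s$. Indeed, we are then in case (i), with $K$ finite and $\iota=0$.

Conversely, suppose that the Lie algebra of a group $G$ with finitely many components is that of a Heintze group. Since Heintze groups have trivial centre, the identity component $G_0$ is that Heintze group. So (F3) applies to $G$.

### Proof of Theorem 1

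Consider the condition

**(∗)** $G$ is hyperbolic with infinite boundary, and its shadow is $\mathbb R^{n-1}\rtimes_\alpha\mathbb R$ with $\alpha$ unipotent after rescaling.

**(a) ⇒ (∗).** By (F2) and Lemma 4, $G$ is hyperbolic and its boundary is an $(n-1)$-sphere. Apply (S1) and Corollary 6.

**(∗) ⇒ (b) ⇒ (a).** For the first implication, apply (S1) and Lemma 7 with $\alpha'=\mathrm{Id}$. The second is trivial.

**(∗) ⇒ (c).** In case (ii), the symmetric space has $N=\mathbb R^{n-1}$, so it is $\mathbb H^n_{\mathbb R}$ and we are done.

In case (i), write $\alpha=\mathrm{Id}+\nu$ with $\nu$ nilpotent. Choose an $L$-invariant Euclidean norm, and for $\eta>0$ form the adapted norm
$$\|W\|_\eta^2=\sum_{k\ge0}\eta^{-2k}\|\nu^kW\|^2. \tag{3}$$
This norm is Euclidean and $L$-invariant, and $\|\nu W\|_\eta\le\eta\|W\|_\eta$. Take an orthonormal basis for it and adjoin $A$. As $\eta\to0$, the structure constants of $\mathfrak s$ in this basis tend to those of $\mathbb R^{n-1}\rtimes_{\mathrm{Id}}\mathbb R$, which has curvature $-1$.

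By Koszul's formula, the curvature tensor in an orthonormal basis is a polynomial in the structure constants (compare [L]). So the sectional curvatures tend uniformly to $-1$. Rescaling the metric and using (S2) gives (c).

**(c) ⇒ (∗).** Let $M$ be a model as in (c), with $\varepsilon<1$.

First, $M$ is simply connected. Otherwise, take a nontrivial free homotopy class of loops. The group $G_0$ preserves this class and acts cocompactly, so the class contains a shortest loop. In negative curvature this closed geodesic is unique, so $G_0$ preserves it. This is impossible, because $G_0$ is noncompact and acts properly.

Hence $G$ is hyperbolic with boundary an $(n-1)$-sphere, and $\dim H=n$. The group $H$ acts properly and has no nontrivial compact subgroup, so it acts freely. Its orbits are therefore open, and $M$ is $H$ with a left-invariant metric.

Let $A'\in\mathfrak h$ be a unit normal to $\mathfrak n$, with its sign chosen so that $\beta'=\operatorname{ad}A'|_{\mathfrak n}$ equals $c\beta+\operatorname{ad}U$, where $c>0$ and $U\in\mathfrak n$. Since $\operatorname{ad}U$ vanishes on the successive quotients of the lower central series of $\mathfrak n$, the map $\beta'$ has the same eigenvalues as $c\beta$.

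The metric of $M$ has the form (1), with $\beta'$ in place of $\alpha$. Varying the downward vertical geodesics gives bounded normal Jacobi fields of norm $\|e^{-t\beta'}W\|$, for all $W\in\mathfrak n$. By (F4), the real parts of the eigenvalues of $\beta'$ lie in $[\sqrt{1-\varepsilon},1]$. So the ratio of any two eigenvalues of $\alpha$ is at least $\sqrt{1-\varepsilon}$. As $\varepsilon$ is arbitrary, $\alpha$ has a single eigenvalue, and $N$ is abelian.

**The completely solvable case.** Conditions (∗) and (e) are equivalent by (S3) and the remark after it. The convergence of structure constants given by (3) proves (e) ⇒ (d). Lemma 8 proves (d) ⇒ (e), since a single eigenvalue forces $\mathfrak n$ to be abelian. ∎

### Proof of Theorem 2

Assume (a). By (F2) and Lemma 4, (F3) applies to $G$. By (S1) and Corollary 6, the shadow is $S_{\mathbb C}$ or $S_J$. Since $S_{\mathbb C}$ is cocompact in $\mathrm{SU}(2,1)$, this gives (c).

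Lemma 7, applied to $J$ and $\operatorname{diag}(1,1,2)$, gives (c) ⇒ (b). The implication (b) ⇒ (a) is trivial.

Now let $G$ be completely solvable. If (a) holds, then $\mathfrak g$ is $\mathfrak s_{\mathbb C}$ or $\mathfrak s_J$ by (S3). In the basis $X,\eta Y,\eta Z,A$, the structure constants of $\mathfrak s_J$ tend to those of $\mathfrak s_{\mathbb C}$ as $\eta\to0$. So (d) holds.

If (d) holds, Lemma 8 gives $\mathfrak g=\mathfrak{heis}\rtimes_\alpha\mathbb R$, where $\alpha$ has eigenvalues $1,1,2$. Taking a Jordan basis as in Corollary 6 shows that $G_0$ is $S_{\mathbb C}$ or $S_J$. So (c) holds. ∎

## 6. Proof of Theorem 3

We write $\lesssim$ for inequality up to a constant factor. The hypothesis gives $u(C(1+r))\lesssim u(r)$ for each fixed $C$.

Let $\phi$ be an $O(u)$-bilipschitz equivalence. Since $1+|\phi x|\asymp1+|x|$, preimages of bounded sets are bounded, and on any entourage $d(\phi x,\phi x')\lesssim u(|x|)\lesssim u(|\phi x|)$. The same holds for an inverse of $\phi$. So $\phi$ is a coarse equivalence.

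Conversely, let $\phi$ be a coarse equivalence with coarse inverse $\psi$. Then
$$d(x,x')\le u(|x|)\quad\Longrightarrow\quad d(\phi x,\phi x')\lesssim u(|\phi x|). \tag{4}$$

*Radial bound.* Put $w(r)=r/u(r)$, so that $w(s)/w(r)\gtrsim(s/r)^{1-\theta}$ for $1\le r\le s$. Fix $x$, and let $r=1+|x|$. Walk along a geodesic from the base point to $x$. Take a first step of length at most 1, and then steps of length at most $u(2^k)$ between radii $2^k$ and $2^{k+1}$. The number of steps needed is
$$\lesssim\sum_{1\le2^k\le r}w(2^k)\lesssim w(r).$$
Let $R$ be the maximum of $1+|\phi z|$ over the points $z$ visited. By (4), $R\lesssim w(r)u(R)$. This says that $w(R)\lesssim w(r)$, so $R\lesssim r$. Thus
$$1+|\phi x|\lesssim1+|x|. \tag{5}$$

*Upper bound.* Now let $r=|x|\ge|x'|$ and $\ell=d(x,x')$. If $\ell\ge r/2$, then (5) gives $d(\phi x,\phi x')\lesssim1+\ell$.

Otherwise, a geodesic $[x,x']$ lies between radii $r/2$ and $2r$. Cut it into at most $1+\ell/u(r/2)$ pieces of length at most $u(r/2)$. By (4) and (5), the endpoints of each piece have images at distance $\lesssim u(r/2)$. In both cases,
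$$d(\phi x,\phi x')\lesssim d(x,x')+u(r).$$

*Lower bound and surjectivity.* The same upper bound holds for $\psi$. Together with (5), it gives
$$d(x,x')\lesssim d(\psi\phi x,\psi\phi x')+u(r)\lesssim d(\phi x,\phi x')+u(r).$$
Finally, $d(y,\phi X)\le d(y,\phi\psi y)\lesssim u(|y|)$. ∎

## References

Statement numbers refer to the arXiv versions where one is listed.

- [BS] D. Burde and C. Steinhoff, *Classification of orbit closures of 4-dimensional complex Lie algebras*, J. Algebra 214 (1999).
- [C1] Y. Cornulier, *Asymptotic cones of Lie groups and cone equivalences*, Illinois J. Math. 55 (2011).
- [C2] Y. Cornulier, *On sublinear bilipschitz equivalence of groups*, Ann. Sci. Éc. Norm. Supér. 52 (2019); arXiv:1702.06618.
- [CT] Y. Cornulier and R. Tessera, *Contracting automorphisms and $L^p$-cohomology in degree one*, Ark. Mat. 49 (2011); arXiv:0908.2603.
- [H] E. Heintze, *On homogeneous manifolds of negative curvature*, Math. Ann. 211 (1974).
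- [HI] E. Heintze and H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977), 481–491.
- [L] J. Lauret, *Degenerations of Lie algebras and geometry of Lie groups*, Differential Geom. Appl. 18 (2003).
- [P1] G. Pallier, *Large-scale sublinearly Lipschitz geometry of hyperbolic spaces*, J. Inst. Math. Jussieu 19 (2020); arXiv:1801.05163.
- [P2] G. Pallier, *Sublinear quasiconformality and the large-scale geometry of Heintze groups*, Conform. Geom. Dyn. 24 (2020); arXiv:1905.08981.
- [P3] G. Pallier, *On the logarithmic coarse structures of Lie groups and hyperbolic spaces*, Geom. Dedicata 216 (2022), article 56; arXiv:2105.03955.
- [Pa] P. Pansu, *Dimension conforme et sphère à l'infini des variétés à courbure négative*, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989).
- [V] J. Väisälä, *Gromov hyperbolic spaces*, Expo. Math. 23 (2005).
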